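\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\dvol}{dV}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\pv}{p.v.}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\kD}{\mathfrak{D}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence of intrinsic fractional Laplacians]{Nonexistence of intrinsic conformally covariant fractional Laplacians}
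\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
 We prove that in even dimension $n \geq 4$, a natural conformally covariant pseudodifferential operator with principal symbol $|\xi|^{2\gamma}$ exists only when $\gamma$ is an integer with $|\gamma| \leq n/2$.
 This extends the nonexistence theorem of Gover and Hirachi to all real orders.
 In every dimension $n \geq 3$, we show that an exactly covariant fractional Laplacian of positive order which varies smoothly with the metric cannot have a locally determined symbol.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Graham and Zworski~\cite{GZ} used scattering theory to attach to the conformal infinity $(M^n,[g])$ of a Poincar\'e--Einstein manifold a family of pseudodifferential operators $P^g$ with principal symbol $|\xi|_g^{2\gamma}$ such that
\begin{equation}
 \label{eqn:covariance}
 P^{e^{2\Upsilon}g} = e^{-(n/2+\gamma)\Upsilon} \circ P^g \circ e^{(n/2-\gamma)\Upsilon}
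\end{equation}
for all $\Upsilon \in C^\infty(M)$.
These conformal fractional Laplacians underlie the fractional Yamabe problem and the study of fractional $Q$-curvature~\cite{CaseChang,ChangGonzalez,GonzalezQing}.
Like the nonlocal operators of Branson and Gover~\cite{BransonGover}, they depend on a manifold which $M$ bounds.
It is a basic question whether such operators can be defined from the local geometry of $M$ alone.

For differential operators the answer is known.
Graham, Jenne, Mason, and Sparling~\cite{GJMS} constructed them for all positive integers $\gamma$ when $n$ is odd, and for $\gamma \leq n/2$ when $n$ is even.
Graham~\cite{Graham} showed that there is no such operator when $(n,\gamma)=(4,3)$, and Gover and Hirachi~\cite{GH} ruled out every integer $\gamma > n/2$ in every even dimension $n \geq 4$.

For other orders, Peterson~\cite{Peterson} and Ponge~\cite{Ponge} studied operators whose symbols are given by universal local formulas.
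When $n$ is odd, symbols of this kind which satisfy~\eqref{eqn:covariance} modulo smoothing operators come from the even formal Poincar\'e metric, which is determined to infinite order~\cite{FG}.
When $n$ is even, that metric is determined only below order $n$, and the construction stops at order $2\gamma-n$.
This does not exclude a different construction, and to our knowledge no obstruction was known for nonintegral $\gamma$.

In this paper we answer the question in all even dimensions $n \geq 4$:

\begin{theorem}
 \label{scalar}
 Let $n \geq 4$ be even and let $\gamma \in \bR$.
 The following are equivalent:
 \begin{enumerate}
  \item There is a natural operator on $n$-manifolds with principal symbol $|\xi|_g^{2\gamma}$ which satisfies~\eqref{eqn:covariance} modulo smoothing operators.
  \item There is a symbolically covariant family near the round $n$-sphere with principal symbol $|\xi|_g^{2\gamma}$.
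  \item $\gamma$ is an integer and $|\gamma| \leq n/2$.
 \end{enumerate}
\end{theorem}

Precise definitions are in \cref{sec:bg}.
The operators in (i) and (ii) are classical pseudodifferential operators.
In (ii) the symbol is required to vary smoothly with the metric, but it may do so nonlocally, and covariance is imposed only on its first $n+1$ homogeneous components.
Thus \cref{scalar} strengthens the theorem of Gover and Hirachi even for integral $\gamma$.
Our proof does not use their result.

The same argument shows that in even dimensions the nonlocal Knapp--Stein operators~\cite{KnappStein} of positive order have no curved analogues:

\begin{theorem}
 \label{bundles}
 Let $n \geq 4$ be even and let $\gamma>0$.
 Let $P$ be a symbolically covariant family of order $2\gamma$ near the round $n$-sphere, acting between tensor-spinor bundles.
 Then the principal symbol of $P$ at the round metric is polynomial in $\xi$.
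\end{theorem}

Some condition on $\gamma$ is needed, as the Hodge projections on forms of middle degree are natural, conformally invariant, and of order zero.

In odd dimensions the obstruction appears once~\eqref{eqn:covariance} is required to hold exactly.
Denote by $g_0$ the round metric.
Given distinct $x,y \in S^n$, let $T_{xy}$ be the conformal Killing field which becomes the Euler field in stereographic coordinates with $x=0$ and $y=\infty$.

\begin{theorem}
 \label{exact}
 Let $n \geq 3$ and $\gamma>0$.
 Let $P$ be an exactly covariant family near the round $n$-sphere with Schwartz kernels $K^g$, and suppose that $K^{g_0}$ is not supported on the diagonal.
 If $h$ is a trace-free symmetric two-tensor and $x \neq y$, then
 \begin{equation*}
  \left.\frac{\partial}{\partial s}\right|_{s=0} \log |K^{g_0+sh}(x,y)| = -\frac{n(n+2\gamma)}{4(n-1)|S^{n-1}|} \pv\!\int_{S^n} \frac{h(T_{xy},T_{xy})}{|T_{xy}|^{n+2}} \dvol_{g_0} .
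 \end{equation*}
 Moreover, for each $x_0 \in S^n$ there is an $h$ which vanishes near $x_0$ and for which $\partial_s|_{s=0}K^{g_0+sh}$ is unbounded near $(x_0,x_0)$.
\end{theorem}

For a smooth family of classical operators with natural symbols, the first variation is smoothing wherever $h$ vanishes.
Hence in odd dimensions a natural symbol of positive nonintegral $\gamma$ cannot be realized by exactly covariant operators which vary smoothly with the metric.
This applies, for example, to $\Delta^{3/2}$ on three-manifolds.

Finally, restricting to a special class of metrics, such as the conformally Einstein ones, does not help:

\begin{theorem}
 \label{rigidity}
 Let $n \geq 4$ be even and let $P$ be a natural operator of order $2\gamma$.
 Suppose either that $P$ acts on functions, has principal symbol $|\xi|_g^{2\gamma}$, and $\gamma$ is not an integer in $[-n/2,n/2]$;
 or that $\gamma>0$ and the principal symbol of $P$ at the Euclidean metric is not polynomial.
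 If~\eqref{eqn:covariance} holds modulo operators of order $2\gamma-n-1$ for all metrics in one conformal class $\kc$, then $\kc$ is locally conformally flat.
\end{theorem}

Gover~\cite{Gover} observed a failure of naturality of this kind for the sixth-order operator on conformally Einstein four-manifolds.

The main idea in the proofs of \cref{scalar,bundles} is due to Case and Yan~\cite{CaseYan} (cf.\ \cite{FG2002,GZ}).
They prove the symmetry of a Dirichlet form by writing it as the coefficient of $\log\varepsilon$ in an integral over a truncated Poincar\'e space, where integration by parts produces only boundary terms without logarithms.
We apply this to the space of oriented geodesics of hyperbolic space, and obtain a Dirichlet form with too much symmetry to exist.
The first variation of the kernel of $P$ assigns to each one-form $A$ a function $w(A)$ of two nearby points, with $w(df)=f(y)-f(x)$.
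Let $\kD(A,f)$ be the coefficient of $\log(1/\varepsilon)$ in
\begin{equation*}
 \int_{|x-y|>\varepsilon} w(A) \, \bigl( f(y)-f(x) \bigr) \, \frac{\dvol_x \dvol_y}{|x-y|^{2n}} .
\end{equation*}
The Divergence Theorem shows that $\kD$ is invariant under conformal Killing fields.
This forces $\sum_a \kD(dz_a,z_a)=0$ for the coordinate functions $z_a$ of $S^n$, whereas the sum is visibly nonzero when $n$ is even.

Several other ingredients have precedents.
M{\o}ller and {\O}rsted~\cite{MO} used the M\"obius group to determine the Hessians of conformal functionals at the round sphere.
The formula in \cref{exact} is the geometric form of the fact that the three-point function of a stress tensor and two scalars is fixed by its Ward identity~\cite{OP}.
Physicists study functions of pairs of boundary points as fields on the space of geodesics~\cite{Czech}.
Our passage from symmetric tensors to one-forms is an instance of the translation principle (cf.\ \cite{ER}).

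This paper is organized as follows:

In \cref{sec:bg} we define our classes of operators and extract from their kernels a conformally covariant substitute for the squared distance.

In \cref{sec:geodesics} we linearize this distance at the round sphere and describe logarithmic terms of integrals over the space of geodesics.

In \cref{sec:nonexistence} we construct $\kD$ and prove \cref{scalar,bundles}.

In \cref{sec:nonlocality} we compute the linearization of an exactly covariant distance and use it to prove \cref{exact,rigidity}.

\section{Pseudodifferential operators and conformal distances}
\label{sec:bg}

In this section we reduce our problems to problems about scalar functions of two points.
Throughout, $n \geq 3$.

\subsection{Covariant families}

Denote by $\Psi^\mu$ the classical pseudodifferential operators of order $\mu \in \bR$.
In local coordinates their symbols have expansions $\sum_{j \geq 0} p_{\mu-j}$, with $p_{\mu-j}$ positively homogeneous of degree $\mu-j$ in $\xi$.

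A \defn{tensor-spinor bundle} is the Hermitian bundle associated to a Riemannian metric and a fixed finite-dimensional unitary representation of $\mathrm{Spin}(n)$.
We identify the bundles of different metrics unitarily, using the positive symmetric map between their orthonormal frames~\cite{BourguignonGauduchon}.
Equation~\eqref{eqn:covariance} then makes sense for operators between such bundles.

A \defn{natural operator} of order $2\gamma$ assigns to each (oriented, spin) Riemannian $n$-manifold an operator $P^g \in \Psi^{2\gamma}$ between tensor-spinor bundles, subject to two conditions (cf.\ \cite{Ponge}).
First, it commutes with local isometries modulo smoothing operators.
Second, in local coordinates each $p_{2\gamma-j}(x,\xi)$ is a universal smooth function of $\xi \neq 0$ and of a finite jet of $g$ at $x$.

A \defn{family near the round sphere} assigns an operator $P^g$ to each metric $g$ in a $C^\infty$-neighborhood of $g_0$.
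We consider the identity
\begin{equation}
 \label{eqn:family}
 P^{\hg} = e^{-(n/2+\gamma)\Upsilon} \circ \phi^\ast P^g \circ e^{(n/2-\gamma)\Upsilon} , \qquad \hg := e^{2\Upsilon}\phi^\ast g ,
\end{equation}
where $\phi$ is a diffeomorphism isotopic to the identity and both $g$ and $\hg$ are in that neighborhood.
Below, $g_s$ denotes an arbitrary smooth finite-dimensional family of metrics.
We say that $P$ is
\begin{itemize}
 \item \defn{symbolically covariant} if $P^g \in \Psi^{2\gamma}$, the components of the symbol of $P^{g_s}$ are smooth in $(s,x,\xi)$ for $\xi \neq 0$, and~\eqref{eqn:family} holds modulo $\Psi^{2\gamma-n-1}$;
 \item \defn{exactly covariant} if~\eqref{eqn:family} holds and the kernel $K^{g_s}(x,y)$ is smooth in $(s,x,y)$ for $x \neq y$.
\end{itemize}
In the second case $P^g$ need not be classical.
Kernels are taken with respect to $\dvol_g$, so that~\eqref{eqn:family} reads
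\begin{equation}
 \label{eqn:kernel-law}
 K^{\hg} = e^{-(n/2+\gamma)(\Upsilon(x)+\Upsilon(y))}\phi^\ast K^g .
\end{equation}

We recall the structure of the kernel of $P \in \Psi^\mu$~\cite[Chapter~7]{Taylor}.
In local coordinates, with $v := x-y$ and modulo smooth functions,
\begin{equation}
 \label{eqn:kernel-expansion}
 K(x,y) \sim \sum_{j \geq 0} \bigl( k_j(x,v) + q_j(x,v)\log|v| \bigr) .
\end{equation}
Here $k_j$ and $q_j$ are homogeneous of degree $j-n-\mu$ in $v$, the function $k_j$ is smooth for $v \neq 0$, and $q_j$ is a polynomial in $v$.
With respect to Lebesgue measure, the $j$-th term is the inverse Fourier transform of an extension of $p_{\mu-j}$ across $\xi=0$.
In particular, the terms vary smoothly with the symbol, and:
\begin{itemize}
 \item if $\mu>0$, then $k_0=0$ if and only if $p_\mu$ is polynomial;
 \item if $n$ and $\mu$ are even integers, $\mu<-n$, and $p_\mu=|\xi|_g^\mu$, then $q_0$ is a nonzero multiple of $|v|_g^{-n-\mu}$.
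\end{itemize}

\subsection{Conformal distances}

Regard $S^n \subset \bR^{n+1}$ and set $t := |x-y|$.
Let $X$ be the compact manifold with boundary obtained from $S^n \times S^n$ by blowing up the diagonal.
Its boundary is the unit sphere bundle of $S^n$, and $t$ is a defining function for it.
Diffeomorphisms of $S^n$ act diagonally on $X$, and vector fields on $S^n$ lift to vector fields tangent to $\partial X$.
Denote by
\begin{equation*}
 \mA := C^\infty(X)/t^{n+1}C^\infty(X)
\end{equation*}
the algebra of $n$-jets along $\partial X$.

A \defn{conformal distance} is an assignment $g \mapsto \sigma^g = t^2e^{\Lambda^g}$ such that
\begin{equation}
 \label{eqn:distance}
 \sigma^{\hg} = e^{\Upsilon(x)+\Upsilon(y)}\phi^\ast\sigma^g , \qquad \hg = e^{2\Upsilon}\phi^\ast g .
\end{equation}
It is \defn{formal} if $\Lambda^g \in \mA$, and \defn{exact} if $\Lambda^g$ is a smooth function on the interior $\mathring{X}$.
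We require only that $\Lambda^{g_s}$ be defined and smooth in $s$ for small $s$, for each family $g_s$ through $g_0$.
In the exact case the range of $s$ may depend on a compact subset of $\mathring{X}$.

\begin{lemma}
 \label{operator-to-distance}
 A symbolically covariant family $P$ of order $2\gamma$ determines a formal conformal distance in each of the following cases:
 \begin{enumerate}
  \item $\gamma>0$ and the principal symbol of $P^{g_0}$ is not polynomial;
  \item $n$ is even, $P$ acts on functions and has principal symbol $|\xi|_g^{2\gamma}$, and $\gamma$ is not an integer in $[-n/2,n/2]$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Consider (i).
 The terms of~\eqref{eqn:kernel-expansion} with $j \leq n$ have negative degree, and so contain no logarithm.
 Hence
 \begin{equation*}
  t^{n+2\gamma}K^g = S^g + o(t^n) ,
 \end{equation*}
 where $S^g$ is the $n$-jet along $\partial X$ of a smooth section.
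 Kernels of elements of $\Psi^{2\gamma-n-1}$ are $o(t^{-2\gamma})$, and so do not contribute to $S^g$.
 The Hilbert--Schmidt norm $|S^{g_0}|$ is invariant under rotations.
 It is therefore constant on $\partial X$, and the constant is nonzero by hypothesis.
 Set
 \begin{equation}
  \label{eqn:defn-sigma}
  \sigma^g := t^2|S^g|^{-2/(n+2\gamma)} .
 \end{equation}
 Our bundle identifications are unitary, so~\eqref{eqn:kernel-law} implies~\eqref{eqn:distance}.

 Consider (ii).
 The first $n+1$ components of the symbol of a parametrix for $P^g$ are smooth functions of those of $P^g$ and their derivatives.
 Inverting~\eqref{eqn:family} shows that the parametrices form a symbolically covariant family of order $-2\gamma$.
 We may thus replace $\gamma$ by $-\gamma$.
 If $\gamma$ is not an integer, then we take $\gamma>0$ and apply (i).

 Otherwise we take $\gamma<-n/2$.
 Let $V^g$ be the formal series which multiplies $\log|v|$ in the expansion of $K^g$.
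 A change of coordinates alters $\log|v|$ by a smooth function on $X$.
 Hence $V^g$ is invariantly defined, and its first $n+1$ terms obey~\eqref{eqn:kernel-law}.
 Its leading term is a nonzero multiple of $|v|_g^{-n-2\gamma}$.
 Now use~\eqref{eqn:defn-sigma} with $S^g := t^{n+2\gamma}V^g \in \mA$.
\end{proof}

\section{The space of geodesics}
\label{sec:geodesics}

In this section we study the linearization of a conformal distance on $\mathring{X}$, which is the space of oriented geodesics of the Poincar\'e ball.

Let $G$ be the identity component of the M\"obius group and let $\kg$ be the Lie algebra of conformal Killing fields.
If $\phi \in G$ and $\phi^\ast g_0 = e^{2\Omega}g_0$, then
\begin{equation}
 \label{eqn:chordal}
 \phi^\ast t^2 = e^{\Omega(x)+\Omega(y)}t^2 .
\end{equation}
We let $G$ and $\kg$ act on trace-free symmetric two-tensors by
\begin{equation*}
 \phi \cdot h := e^{-2\Omega}\phi^\ast h , \qquad \zeta \cdot h := \mL_\zeta h - \tfrac{2}{n}(\divg\zeta)h .
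\end{equation*}
Given a vector field $\eta$ and a one-form $A$, set
\begin{align*}
 \mC\eta & := \tf \mL_\eta g_0 , \\
 A \odot \eta & := \tf ( A \otimes \eta^\flat + \eta^\flat \otimes A ) , \\
 \mR(\eta) & := \eta\log t^2 - \tfrac{1}{n}\bigl( \divg\eta(x) + \divg\eta(y) \bigr) \in C^\infty(X) ,
\end{align*}
where $\tf$ denotes the trace-free part.
Note that $\mC(f\zeta) = df \odot \zeta$ when $\zeta \in \kg$.

Let $z_0,\dotsc,z_n$ be the coordinate functions on $S^n$ and set $Z_b := \nabla z_b \in \kg$.
Then
\begin{equation}
 \label{eqn:Z}
 Z_bz_a = \delta_{ab} - z_az_b , \qquad Z_bt^2 = -(x_b+y_b)t^2 .
\end{equation}

\begin{lemma}
 \label{linearization}
 Let $\sigma$ be a formal or exact conformal distance.
 Then $\Lambda^{g_0}$ is constant.
 Moreover, $\ell(h) := \partial_s|_{s=0}\Lambda^{g_0+sh}$ is linear in the trace-free tensor $h$, and
 \begin{gather}
  \label{eqn:equivariance}
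  \ell(\phi \cdot h) = \phi^\ast\ell(h) , \qquad \ell(\zeta \cdot h) = \zeta\ell(h) , \\
  \label{eqn:ward}
  \ell(\mC\eta) = \mR(\eta)
 \end{gather}
 for all $\phi \in G$, all $\zeta \in \kg$, and all vector fields $\eta$.
\end{lemma}

\begin{proof}
 Equations~\eqref{eqn:distance} and~\eqref{eqn:chordal} give
 \begin{equation}
  \label{eqn:Lambda}
  \Lambda^{g_0+s\phi\cdot h} = \phi^\ast\Lambda^{g_0+sh} .
 \end{equation}
 In particular, $\Lambda^{g_0}$ is $G$-invariant.
 Invariance under rotations makes it a function of $t$, or a polynomial in $t$ in the formal case.
 Invariance under the $Z_b$ and~\eqref{eqn:Z} then give $t\partial_t\Lambda^{g_0}=0$.

 The chain rule for $g_0+s_1h_1+s_2h_2$ shows that $\ell$ is linear.
 If $g_s = g_0+sh+s^2k_s$, then the chain rule for $(s,r) \mapsto g_0+sh+rk_s$ shows that $\partial_s|_{s=0}\Lambda^{g_s} = \ell(h)$.
 Also, $\ell(h_r)$ is smooth in $r$ whenever $h_r$ is.
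 Writing $h_r = h_0+rk_r$, we see that $\partial_r|_{r=0}\ell(h_r) = \ell(\partial_r|_{r=0}h_r)$.
 Differentiating~\eqref{eqn:Lambda} in $s$, and then along the flow of $\zeta$, proves~\eqref{eqn:equivariance}.

 Let $\phi_s$ be the flow of $\eta$.
 The curve $g_s := e^{-2s(\divg\eta)/n}\phi_s^\ast g_0$ has initial velocity $\mC\eta$.
 Since $\sigma^{g_0}$ is a constant multiple of $t^2$, differentiating~\eqref{eqn:distance} along $g_s$ proves~\eqref{eqn:ward}.
\end{proof}

We next convert $\ell$ into an operator on one-forms.
With $\alpha(z) := 1-\langle z,x\rangle$ and $\beta(z) := 1-\langle z,y\rangle$, the field of \cref{exact} is
\begin{equation}
 \label{eqn:T}
 T_{xy} = \frac{2}{t^2}\left( \beta\nabla\alpha - \alpha\nabla\beta \right) , \qquad |T_{xy}(z)| = \frac{|z-x|\,|z-y|}{t} .
\end{equation}
It is the unique element of $\kg$ which vanishes at $x$ and $y$ and whose derivative at $x$ is the identity.
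Its derivative at $y$ is minus the identity.
Fix a basis $\{ e_i \}$ of $\kg$ and write $T_{xy} = \sum_i T^i(x,y)e_i$.
The field $\beta\nabla\alpha - \alpha\nabla\beta$ is smooth in $(x,y)$ and vanishes when $x=y$, so $T^i \in t^{-1}C^\infty(X)$.

\begin{lemma}
 \label{wilson}
 Let $\sigma$ be a formal conformal distance.
 Given a one-form $A$, set
 \begin{equation*}
  w(A) := \sum_i T^i \, \ell(A \odot e_i) \in t^{-1}C^\infty(X)/t^nC^\infty(X) .
 \end{equation*}
 Then $w(df) = f(y)-f(x)$ and $w(\mL_\zeta A) = \zeta w(A)$ for all $f \in C^\infty(S^n)$ and $\zeta \in \kg$.
\end{lemma}

\begin{proof}
 By~\eqref{eqn:ward}, the class $w(df)$ is represented by $\sum_i T^i\mR(fe_i)$.
 The value of this function at $(x,y)$ is the value there of $\mR(fT_{xy})$.
 The field $fT_{xy}$ vanishes at $x$ and $y$, where its divergence equals $nf(x)$ and $-nf(y)$, respectively.
 This proves the first claim.

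 Uniqueness gives $\phi^\ast T_{\phi(x)\phi(y)} = T_{xy}$ for $\phi \in G$.
 Hence
 \begin{equation*}
  \sum_i \left( (\zeta T^i)e_i + T^i[\zeta,e_i] \right) = 0 .
 \end{equation*}
 Combining this with~\eqref{eqn:equivariance} and the identity
 \begin{equation*}
  \zeta \cdot (A \odot e_i) = \mL_\zeta A \odot e_i + A \odot [\zeta,e_i]
 \end{equation*}
 proves the second claim.
\end{proof}

By~\eqref{eqn:chordal}, the measure $d\nu := t^{-2n}\dvol_x\dvol_y$ on $\mathring{X}$ is $G$-invariant.
In polar coordinates centered at $x$,
\begin{equation}
 \label{eqn:measure}
 d\nu = t^{-n-1}\left( 1 - t^2/4 \right)^{n/2-1} dt \, d\omega \dvol_x ,
\end{equation}
where $d\omega$ is the volume element of the unit sphere in $T_xS^n$.
Thus each $\Phi \in C^\infty(X)$ determines constants $a_j$ and $\lp\Phi$ such that
\begin{equation*}
 \int_{t>\varepsilon} \Phi \, d\nu = \sum_{j=1}^n a_j\varepsilon^{-j} + (\lp\Phi)\log\frac{1}{\varepsilon} + O(1)
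\end{equation*}
as $\varepsilon \to 0$.
Clearly $\lp\Phi$ depends only on the class of $\Phi$ in $\mA$.
The first part of the following lemma is the observation of Case and Yan~\cite{CaseYan} in our setting.

\begin{lemma}
 \label{log-part}
 If $\Phi \in \mA$ and $\zeta \in \kg$, then $\lp(\zeta\Phi)=0$.
 If $n$ is even, then
 \begin{equation*}
  \lp t^2 = (-1/4)^{n/2-1}|S^n|\,|S^{n-1}| \neq 0 .
 \end{equation*}
\end{lemma}

\begin{proof}
 Choose a smooth representative for $\Phi$.
 Since $\zeta$ preserves $d\nu$, the Divergence Theorem gives
 \begin{equation*}
  \int_{t>\varepsilon} \zeta\Phi \, d\nu = -\varepsilon^{-n-1}\left( 1-\varepsilon^2/4 \right)^{n/2-1} \int_{t=\varepsilon} (\zeta t)\Phi \, d\omega \dvol_x .
 \end{equation*}
 The last integral is smooth in $\varepsilon$ up to $\varepsilon=0$, so the right-hand side has no logarithmic term.

 By~\eqref{eqn:measure}, $\lp t^2$ is $|S^n|\,|S^{n-1}|$ times the coefficient of $t^{n-2}$ in $(1-t^2/4)^{n/2-1}$.
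\end{proof}

\section{Nonexistence}
\label{sec:nonexistence}

We now use the logarithmic Dirichlet form to rule out formal conformal distances.

\begin{proposition}
 \label{no-distance}
 If $n \geq 4$ is even, then there is no formal conformal distance.
\end{proposition}

\begin{proof}
 Suppose that there is one, and let $w$ be as in \cref{wilson}.
 If $f \in C^\infty(S^n)$, then $f(y)-f(x) \in tC^\infty(X)$.
 Its product with $w(A)$ is therefore a well-defined element of $\mA$.
 Define the bilinear form
 \begin{equation*}
  \kD(A,f) := \lp \Bigl( w(A) \bigl( f(y)-f(x) \bigr) \Bigr) .
 \end{equation*}
 \Cref{wilson,log-part} imply that
 \begin{equation}
  \label{eqn:D-invariant}
  \kD(\mL_\zeta A,f) + \kD(A,\zeta f) = 0
 \end{equation}
 for all $\zeta \in \kg$, and that
 \begin{equation}
  \label{eqn:D-nonzero}
  \sum_a \kD(dz_a,z_a) = \lp \sum_a (y_a-x_a)^2 = \lp t^2 \neq 0 .
 \end{equation}

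 Set $A_{ab} := z_a\,dz_b - z_b\,dz_a$.
 Equation~\eqref{eqn:Z} gives
 \begin{equation*}
  \sum_b \iota_{Z_b}A_{ab} = nz_a , \qquad \sum_b \iota_{Z_b}dA_{ab} = 2(1-n)\,dz_a .
 \end{equation*}
 Hence $\sum_b \mL_{Z_b}A_{ab} = (2-n)\,dz_a$ by Cartan's formula.
 We deduce from~\eqref{eqn:D-invariant} that
 \begin{equation*}
  (n-2)\sum_a \kD(dz_a,z_a) = \sum_{a,b} \kD(A_{ab},Z_bz_a) = \sum_{a,b} \kD(A_{ab},\delta_{ab}-z_az_b) .
 \end{equation*}
 The last sum vanishes, because the first argument is skew in $(a,b)$ and the second is symmetric.
 This contradicts~\eqref{eqn:D-nonzero}.
\end{proof}

Our first two theorems are immediate consequences.

\begin{proof}[Proof of \cref{scalar}]
 A natural operator as in (i) restricts to a symbolically covariant family, so (i) implies (ii).
 \Cref{operator-to-distance} and \cref{no-distance} show that (ii) implies (iii).
 If (iii) holds, then we obtain (i) from the identity when $\gamma=0$, from the GJMS operator~\cite{GJMS} of order $2\gamma$ when $\gamma>0$, and from a parametrix for the GJMS operator of order $-2\gamma$ when $\gamma<0$.
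\end{proof}

\begin{proof}[Proof of \cref{bundles}]
 If the principal symbol were not polynomial, then \cref{operator-to-distance} would contradict \cref{no-distance}.
\end{proof}

\section{Nonlocality and rigidity}
\label{sec:nonlocality}

Exact conformal distances exist in all dimensions $n \geq 3$.
Indeed, the Green function $G^g$ of the conformal Laplacian is positive for $g$ near $g_0$ and varies smoothly with $g$ off the diagonal, so $(G^g)^{-2/(n-2)}$ is an example.
They all have the same linearization:

\begin{proposition}
 \label{unique}
 The linearization of every exact conformal distance is
 \begin{equation*}
  \ell_0(h)(x,y) := c_n \pv\!\int_{S^n} \frac{h(T_{xy},T_{xy})}{|T_{xy}|^{n+2}} \dvol_{g_0} , \qquad c_n := \frac{n}{2(n-1)|S^{n-1}|} ,
 \end{equation*}
 where the principal value is taken by removing small balls centered at $x$ and $y$.
 In particular, $\ell_0$ satisfies~\eqref{eqn:equivariance} and~\eqref{eqn:ward}.
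\end{proposition}

\begin{proof}
 Fix $x \neq y$.
 The linear functional $h \mapsto \ell(h)(x,y)$ takes smooth curves to smooth curves.
 It is therefore bounded~\cite[Corollary~2.11]{KM}, and hence is a distribution.

 Use stereographic coordinates with $x=0$ and $y=\infty$, and regard $h$ as the field $H := g_0^{-1}h$ of trace-free symmetric matrices.
 By~\eqref{eqn:equivariance}, our distribution is invariant under dilations and rotations.
 These act transitively on $\bR^n \setminus \{ 0 \}$ with stabilizer $\mathrm{SO}(n-1)$, which fixes only one line of trace-free symmetric matrices.
 Hence there is a constant $c$ such that, away from $0$ and $\infty$, the distribution is
 \begin{equation}
  \label{eqn:radial}
  c \int_{\bR^n} \langle Hz,z \rangle |z|^{-n-2} \, dz .
 \end{equation}
 Trace-free quadratic forms have zero mean on spheres.
 Thus~\eqref{eqn:radial} converges as a principal value for every $h$, and defines an invariant distribution.
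 The difference of the two distributions is supported at $0$ and $\infty$.
 It has order zero by invariance under dilations, and so vanishes by invariance under rotations.

 To find $c$, let $f=f(|z|)$ equal zero near $0$ and one near $\infty$, and take $h = \mC(fT_{xy})$.
 As in \cref{wilson}, we have $\ell(h)(x,y)=1$.
 On the other hand, $\langle Hz,z \rangle = \frac{2(n-1)}{n}|z|^3f'(|z|)$.
 Hence $c=c_n$.
\end{proof}

\begin{proof}[Proof of \cref{exact}]
 Since $G$ acts transitively on $\mathring{X}$, the kernel $K^{g_0}$ vanishes nowhere on $\mathring{X}$.
 By~\eqref{eqn:kernel-law}, the function $\sigma^g := |K^g|^{-2/(n+2\gamma)}$ is an exact conformal distance.
 \Cref{unique} gives the stated formula, and \cref{linearization} shows that $|K^{g_0}|$ is a positive multiple of $t^{-n-2\gamma}$.

 Let $(x,y)$ tend to a point of $\partial X$ over $x_0$.
 By~\eqref{eqn:T}, the field $tT_{xy}$ converges to some $\zeta \in \kg$ with $|\zeta| = |z-x_0|^2$.
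 Take $h := \chi\tf(\zeta^\flat \otimes \zeta^\flat)$, where $\chi \geq 0$ is a nonzero smooth function which vanishes near $x_0$.
 Then
 \begin{equation*}
  t^{-n}\ell_0(h)(x,y) \to c_n \int_{S^n} \frac{h(\zeta,\zeta)}{|\zeta|^{n+2}} \dvol_{g_0} > 0 .
 \end{equation*}
 Thus $\partial_s|_{s=0}|K^{g_0+sh}(x,y)|$ grows like $t^{-2\gamma}$.
\end{proof}

We prove \cref{rigidity} by comparing a local linearization with $\ell_0$.
Write $S^n = \bR^n \cup \{ \infty \}$, with coordinates $z$ on $\bR^n$ and $z' := z/|z|^2$ near $\infty$, and identify trace-free tensors with matrix fields as above.
The expressions $\mC\eta$, $\mR(\eta)$, and $\ell_0(h)$ are conformally invariant.
We now compute them with the Euclidean metric $g_E$ and the Euclidean distance $t$, and we set $v := (y-x)/t$.

The distribution $\ell_0(\cdot)(x,y)$ is smooth away from $x$ and $y$.
For $x,y \in \bR^n$, it therefore extends to distributional tensors on $S^n$ which are smooth on $\bR^n$.
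Mollifying near $\infty$ shows that the identities $\ell_0(\zeta \cdot h) = \zeta\ell_0(h)$ and $\ell_0(\mC\eta) = \mR(\eta)$ persist for such $h$ and $\eta$.

Let $\tau$ be a trace-free symmetric matrix, and let $\tau\delta_\infty$ denote $\tau$ times the Dirac mass at $z'=0$.
In the coordinates $z'$, the vector $T_{xy}(\infty)$ has length $1/t$ and, by symmetry, is parallel to $v$.
Hence
\begin{equation}
 \label{eqn:delta}
 \ell_0(\tau\delta_\infty) = c_n t^n \langle \tau v,v \rangle .
\end{equation}

Given an algebraic Weyl tensor $W$, set $(h_W)_{ij} := W_{iajb}z^az^b$.
Since $h_Wz=0$, its components in the coordinates $z'$ are
\begin{equation}
 \label{eqn:inverted}
 |z'|^{-4}W_{iajb}z'^az'^b = -\tfrac{1}{2}W_{iajb}\partial'_a\partial'_b\log|z'| .
\end{equation}
In particular, $h_W$ is integrable on $S^n$.
In even dimensions these tensors generate Dirac masses under the enveloping algebra $U(\kg)$:

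\begin{lemma}
 \label{generate}
 Let $n \geq 4$ be even and let $\mV$ be a nonzero $\mathrm{SO}(n)$-invariant space of algebraic Weyl tensors.
 For each $\tau$ there are $W_i \in \mV$, $Y_i \in U(\kg)$, and a distributional vector field $\eta$ on $S^n$ which is smooth on $\bR^n$, such that
 \begin{equation*}
  \sum_i Y_i \cdot h_{W_i} = \tau\delta_\infty + \mC\eta .
 \end{equation*}
\end{lemma}

\begin{proof}
 Given $\theta \in \bR^n$, let $R(\theta)\tau$ be the orthogonal projection to $\mV$ of the tensor whose $iajb$-component is $\tau_{ij}\theta_a\theta_b$.
 Set $B(\theta) := R(\theta)^\ast R(\theta)$, so that
 \begin{equation*}
  (B(\theta)\tau)_{ij} = (R(\theta)\tau)_{iajb}\theta^a\theta^b .
 \end{equation*}
 The map $R(\theta)$ annihilates $\theta \odot e$ for all $e \in \bR^n$.
 For $\theta \neq 0$, the orthogonal complement of these tensors consists of the trace-free symmetric tensors on $\theta^\perp$, and is irreducible under $\mathrm{SO}(n-1)$.
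 Hence $B(\theta)$ acts on it as $c|\theta|^4$.
 Here $c>0$, as otherwise $W_{iajb}\theta^a\theta^b$ would vanish for all $\theta$ and all $W \in \mV$.
 Writing out the projection to this complement gives the polynomial identity
 \begin{equation*}
  c^{-1}B(\theta)\tau = |\theta|^4\tau - \theta \odot \left( |\theta|^2\tau\theta - \frac{n-2}{2(n-1)}\langle\tau\theta,\theta\rangle\theta \right) .
 \end{equation*}

 Substitute $\partial'$ for $\theta$ and apply both sides to $(\Delta')^{n/2-2}\log|z'|$.
 The fields $\partial'_a$ belong to $\kg$, so by~\eqref{eqn:inverted} the left-hand side has the form $\sum_i Y_i \cdot h_{W_i}$.
 Since $(\Delta')^{n/2}\log|z'|$ is a nonzero multiple of the Dirac mass, the right-hand side has the form $c'\tau\delta_\infty + \mC\eta$ with $c' \neq 0$.
 Finally, $\partial'_a\log|z'| = z_a$ and the $\partial'_a$ have polynomial coefficients in $z$.
 Thus $\eta$ is polynomial on $\bR^n$, and the identity extends across $z=0$.
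 Dividing by $c'$ completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{rigidity}]
 Since $P$ is natural, the construction of \cref{operator-to-distance} is local.
 It assigns to each nearly Euclidean metric $g$ on an open subset of $\bR^n$ an $n$-jet $\Lambda^g$ whose coefficients are universal smooth functions of finite jets of $g$.
 Equation~\eqref{eqn:distance} holds whenever $g$ is a local pullback of a metric in $\kc$.
 Let $\ell$ be the linearization of $\Lambda$ at $g_E$.
 It is a differential operator.

 Suppose that the Weyl tensor of $\kc$ is nonzero at some point.
 Choose a metric in $\kc$ whose Ricci tensor vanishes there, and write it in normal coordinates.
 Then
 \begin{equation*}
  g_\varepsilon := g_{ij}(\varepsilon z)\,dz^i dz^j = g_E + \varepsilon^2h_W + O(\varepsilon^3)
 \end{equation*}
 for some $W \neq 0$.
 Equation~\eqref{eqn:distance} holds for $g=g_\varepsilon$ when $\varepsilon>0$, and hence also for $g=g_E$.
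 Invariance under Euclidean motions and dilations shows that $\Lambda^{g_E}$ is constant.
 As in \cref{linearization}, it follows that $\ell(\mC\eta)=\mR(\eta)$ for every smooth vector field $\eta$ on $\bR^n$.

 Now apply~\eqref{eqn:distance} to $g_\varepsilon$ and a M\"obius transformation $\phi$ near the identity.
 The coefficient of $\varepsilon^2$ gives $\ell(\phi \cdot h_W) = \phi^\ast\ell(h_W)$ on bounded sets.
 Repeated differentiation in $\phi$ yields
 \begin{equation}
  \label{eqn:module}
  \ell(Y \cdot h_W) = Y\ell(h_W) \qquad \text{for all } Y \in U(\kg) .
 \end{equation}
 Since $\kg$ contains the rotations, \eqref{eqn:module} holds for every element of the $\mathrm{SO}(n)$-module $\mV$ generated by $W$.

 We claim that for each $W \in \mV$, both $\ell(h_W)$ and $\ell_0(h_W)$ are given by
 \begin{equation*}
  m_W(x,y) := \int_0^1 \bigl\langle h_W(x+s(y-x))v,v \bigr\rangle \, ds = W_{iajb}v^ix^av^jx^b .
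 \end{equation*}
 Let $e$ be a constant vector field.
 The tensor $e \cdot h_W$ is linear in $z$ and trace-free, so it equals $\mL_\eta g_E = \mC\eta$ for a homogeneous quadratic field $\eta$ with $\divg\eta=0$.
 This identity also holds in the sense of distributions at $\infty$, where both sides are homogeneous of degree $-1$ in $z'$.
 Integration along the segment gives $e\,m_W = \mR(\eta)$.
 Therefore $\ell(h_W)-m_W$ and $\ell_0(h_W)-m_W$ are invariant under translations.
 Both are linear in $W$ and equivariant under rotations.
 For fixed $v$, they thus define $\mathrm{SO}(n-1)$-invariant functionals on $\mV$.
 No nonzero Weyl tensor is $\mathrm{SO}(n-1)$-invariant, and the claim follows.

 Fix $\tau \neq 0$, and let $Y_i$, $W_i$, and $\eta$ be as in \cref{generate}.
 Applying $\ell$ on $\bR^n$ and using~\eqref{eqn:module} gives
 \begin{equation*}
  \sum_i Y_im_{W_i} = \mR(\eta) + O(t^{n+1}) .
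 \end{equation*}
 Applying $\ell_0$ and using~\eqref{eqn:delta} gives
 \begin{equation*}
  \sum_i Y_im_{W_i} = \mR(\eta) + c_nt^n\langle\tau v,v\rangle .
 \end{equation*}
 These are incompatible.
 Hence the Weyl tensor of $\kc$ vanishes, and $\kc$ is locally conformally flat.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BourguignonGauduchon}
J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem{BransonGover}
T. Branson and A. R. Gover, \emph{Conformally invariant non-local operators}, Pacific J. Math. \textbf{201} (2001), 19--60.

\bibitem{CaseChang}
J. S. Case and S.-Y. A. Chang, \emph{On fractional GJMS operators}, Comm. Pure Appl. Math. \textbf{69} (2016), 1017--1061.

\bibitem{CaseYan}
J. S. Case and Z. Yan, \emph{Formal self-adjointness of a family of conformally invariant bidifferential operators}, arXiv preprint (2024).

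\bibitem{ChangGonzalez}
S.-Y. A. Chang and M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. \textbf{226} (2011), 1410--1432.

\bibitem{Czech}
B. Czech, L. Lamprou, S. McCandlish, B. Mosk, and J. Sully, \emph{A stereoscopic look into the bulk}, J. High Energy Phys. (2016), no. 7, 129.

\bibitem{ER}
M. G. Eastwood and J. W. Rice, \emph{Conformally invariant differential operators on Minkowski space and their curved analogues}, Comm. Math. Phys. \textbf{109} (1987), 207--228.

\bibitem{FG2002}
C. Fefferman and C. R. Graham, \emph{$Q$-curvature and Poincar\'e metrics}, Math. Res. Lett. \textbf{9} (2002), 139--151.

\bibitem{FG}
C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Stud., vol. 178, Princeton Univ. Press, 2012.

\bibitem{GonzalezQing}
M. d. M. Gonz\'alez and J. Qing, \emph{Fractional conformal Laplacians and fractional Yamabe problems}, Anal. PDE \textbf{6} (2013), 1535--1576.

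\bibitem{Gover}
A. R. Gover, \emph{Laplacian operators and $Q$-curvature on conformally Einstein manifolds}, Math. Ann. \textbf{336} (2006), 311--334.

\bibitem{GH}
A. R. Gover and K. Hirachi, \emph{Conformally invariant powers of the Laplacian---a complete nonexistence theorem}, J. Amer. Math. Soc. \textbf{17} (2004), 389--405.

\bibitem{Graham}
C. R. Graham, \emph{Conformally invariant powers of the Laplacian. II. Nonexistence}, J. London Math. Soc. (2) \textbf{46} (1992), 566--576.

\bibitem{GJMS}
C. R. Graham, R. Jenne, L. J. Mason, and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem{GZ}
C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{KnappStein}
A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups}, Ann. of Math. (2) \textbf{93} (1971), 489--578.

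\bibitem{KM}
A. Kriegl and P. W. Michor, \emph{The convenient setting of global analysis}, Math. Surveys Monogr., vol. 53, Amer. Math. Soc., 1997.

\bibitem{MO}
N. M. M{\o}ller and B. {\O}rsted, \emph{Rigidity of conformal functionals on spheres}, Int. Math. Res. Not. IMRN (2014), no. 22.

\bibitem{OP}
H. Osborn and A. Petkou, \emph{Implications of conformal invariance in field theories for general dimensions}, Ann. Physics \textbf{231} (1994), 311--362.

\bibitem{Peterson}
L. J. Peterson, \emph{Conformally covariant pseudo-differential operators}, Differential Geom. Appl. \textbf{13} (2000), 197--211.

\bibitem{Ponge}
R. Ponge, \emph{The logarithmic singularities of the Green functions of the conformal powers of the Laplacian}, in Geometric and spectral analysis, Contemp. Math., vol. 630, Amer. Math. Soc., 2014.

\bibitem{Taylor}
M. E. Taylor, \emph{Partial differential equations II}, 2nd ed., Appl. Math. Sci., vol. 116, Springer, 2011.

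\end{thebibliography}

\end{document}
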